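# A Folk Theorem and Its Converse for Large Repeated Games with Imperfect Monitoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what can be sustained in a repeated game whose population is arbitrarily large relative to its patience. The stage game is unrestricted, and each player's action is observed through independent noise. Call a distribution of play *enforceable at rate* $\eta$ if it can be coupled with independent flags, one per player and each raised with probability $\eta$, so that a flagged player who best responds earns less than her average payoff. We prove that this one-shot condition characterizes the play that is sustainable at a discount factor independent of the number of players $n$. The characterization holds for exact equilibria when a mediator issues the signals, and for approximate equilibria under ordinary public monitoring.

The result is quantitative. For approximate equilibria, signals of precision $\epsilon$ and a discount factor $\delta$ correspond to the rate $\eta=\exp(-\Theta(\epsilon^2/(1-\delta)))$. Rates near one give an anti-folk theorem like that of Pai, Roth and Ullman (2014), and rates below $1/n$ give the folk theorem. As applications, we show that separable games collapse to static play, for all private costs, exactly when their externalities have vanishing Rademacher complexity, and that cooperation on a $d$-regular network has critical horizon $\Theta(\log d)$.

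## 1 Introduction

Repetition allows players to reward and punish one another. Folk theorems describe the consequences when the game is fixed and the players become patient: essentially any payoffs above the minmax level can be sustained. Anti-folk theorems take limits in the other order, fixing the discount factor and letting the population grow. Pai, Roth and Ullman (2014) show that if the signals then reveal almost nothing about any one player, in the sense of differential privacy, repetition adds almost nothing to the stage game. They ask whether a more general condition has this effect, and they recall the older question of what is sustainable at a given discount factor.

Many large societies fit neither description. Ratings, audits and credit records say something about each individual, and their precision does not decline with the size of the population. The difficulty is that they make mistakes. At any time a fraction of the population looks guilty, and all of these people must be dealt with at once. This is easy if people interact in small groups. It is impossible if the only sanction is to shut down a public good shared by everyone. The minmax value, which concerns one player at a time, does not distinguish the two cases.

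In this paper we identify the condition that takes its place. Flag each player independently with probability $\eta$, and let the action profile depend on the flags. The resulting distribution of play is *enforceable* if each player, when flagged, earns less than her average payoff even by best responding. Our main theorem says that play can be sustained with bounded patience, however many players there are, if and only if it is enforceable at a rate bounded away from zero. No symmetry, continuity or dimensionality condition is imposed on payoffs. For approximate equilibria and a fixed error, the theorem describes what is sustainable at a given discount factor up to a constant factor in the horizon $1/(1-\delta)$.

The theorem has several consequences.

- Differential privacy is not the only source of anti-folk theorems. Play also collapses when the externalities have small Rademacher complexity, even if every player is individually monitored. For separable games this condition is also necessary.
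- In large anonymous games, public monitoring sustains only stage Nash equilibria, while private monitoring sustains exactly the *coarse* correlated equilibria.
- A local public good on any $d$-regular network needs a horizon of order $\log d$, and this suffices. Graphical games of bounded degree have a full folk theorem at a discount factor independent of their size.

Both directions of the proof rest on a correspondence between deviations and false accusations. For necessity, we find inside the noise of any equilibrium an independent random set of players whose records look like those of deviators. For sufficiency, we hide real accusations among false ones, so that the equilibrium path is exactly i.i.d. across blocks of periods.

The results have two limitations. The noise must be independent across players. Our exact equilibria also use a mediator who conceals the raw evidence; when all evidence is public, our equilibria are approximate.

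### 1.1 Related Work

The folk theorem with public monitoring is due to Fudenberg, Levine and Maskin (1994). Renault and Tomala (2004) and Sugaya (2017) characterize limit payoffs with a mediator. All three fix the stage game. Anti-folk theorems go back to Green (1980) and Sabourian (1990). Fudenberg, Levine and Pesendorfer (1998) and Al-Najjar and Smorodinsky (2001) use independent noise to show that few players can be pivotal for a coarse signal. Our Section 4.1 applies that idea to payoffs instead of signals.

The closest work is by Sugaya and Wolitzky. Their 2023 paper bounds incentives in terms of the ratio of monitoring precision to the discount rate. It does so in the "blind game", which is our model of private monitoring. Their paper on many players (2026) shows that, with independent noise, cooperation is impossible when per-capita channel capacity is much smaller than the discount rate, and it proves a near converse. In its 2021 version the converse requires a horizon much larger than $n\log n$ divided by capacity. When each player is monitored with fixed precision, capacity is of order $n$, so large bounded horizons fall between the two results. We show that the answer in this range depends on the payoffs, and we give it for every stage game. Wolitzky (2013) and Nava and Piccione (2014) study cooperation on networks where observation is local, rather than noisy.

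We borrow several techniques. The deviator who acts on a fictitious record of her own play is from Pai, Roth and Ullman (2014). Review blocks go back to Radner (1985), and the value of withholding evidence to Abreu, Milgrom and Pearce (1991). Our control of likelihood ratios follows Dwork, Rothblum and Vadhan (2010), and converting a bounded likelihood ratio into a coin is rejection sampling, as used in local privacy by Kasiviswanathan et al. (2011). Our flagged players resemble the commitment types of Sugaya and Wolitzky (2020), although they arise from the noise and are not part of the model.

## 2 Preliminaries

Periods are indexed by $t=0,1,2,\dots$. Logarithms are natural, and $C$ denotes an absolute constant.

**Stage Game.** There are $n$ players. Player $i$ has an action set $A_i$ with $2\le |A_i|\le K$, and a payoff $u_i:A\to[0,1]$, where $A=\prod_jA_j$. The discount factor is $\delta\in(0,1)$, and discounted payoffs are multiplied by $1-\delta$. We call $H=1/(1-\delta)$ the *horizon*.

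**Monitoring.** In each period the action $a_i$ generates *evidence* $x_i$ in a finite set, with distribution $q_i(\cdot\mid a_i)$. Given the actions, these draws are independent across players and periods.

**Definition 1.** The evidence is *$\epsilon$-private* if $q_i(x\mid b)\le e^{\epsilon}q_i(x\mid b')$ for all $i,x,b,b'$. It is *$\theta$-informative*, for $\theta\in(0,1]$, if for every $i$ and $b\in A_i$ there is a function $\phi_{i,b}$ with values in $[-1,1]$ such that
$$\sum_x q_i(x\mid b')\,\phi_{i,b}(x)=\theta\,\mathbf 1[b'=b]\qquad\text{for all } b'\in A_i .$$

**Remark 1.** The first condition is differential privacy, but $\epsilon$ need not be small. Any fixed channel with full support and linearly independent rows satisfies both conditions for some $\epsilon$ and $\theta$. The basic example is *trembles*: $x_i$ equals $a_i$ with probability $\theta\le 1/2$, and is otherwise a uniformly random action. Trembles are $\theta$-informative and $2K\theta$-private.

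Under *public monitoring*, everyone sees all past evidence, and a public randomization device is available. Under *private monitoring*, a *monitor* sends each player a private signal at the start of every period. The monitor may be any randomized device with memory whose only input is past evidence. Players observe only their signals and their own actions. In particular, they observe payoffs only insofar as the signals reveal them. Our necessity results hold for every monitor, and our sufficiency results construct one.

**Solution Concepts.** A strategy profile is a *$\xi$-equilibrium* if no player can raise her discounted payoff by more than $\xi$ with another strategy. It is *exact* if $\xi=0$. Strategies may depend on a player's whole private history.

**Outcomes.** Under private monitoring, the *profile* of period $t$ is the action profile $a^t$.

Under public monitoring, the joint probability of the evidence and the past actions is a product of one factor per player, and the factor of $j$ involves no other player's strategy or actions. Hence, given the public history, the period-$t$ actions are independent, and the law $\alpha_j^t$ of $j$'s action does not depend on the others' strategies. Here the *profile* of period $t$ is the mixed profile $\alpha^t$.

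In either case, let $\mu^t$ be the law of the period-$t$ profile. The *outcome* is $\mu=\sum_t(1-\delta)\delta^t\mu^t$, so player $i$'s payoff is $u_i(\mu)$. Play is *stationary* if $\mu^t=\mu$ for all $t$. Define the best-response payoff
$$B_i(\mu)=\begin{cases}\ \mathbb E_{\alpha\sim\mu}\ \max_{b}u_i(b,\alpha_{-i})&\text{(public monitoring)},\\[2pt] \ \max_{f:A_i\to A_i}\ \mathbb E_{a\sim\mu}\,u_i(f(a_i),a_{-i})&\text{(private monitoring)}.\end{cases}$$
The function $B_i$ is convex, is $1$-Lipschitz in total variation, and satisfies $u_i\le B_i\le1$.

The *regret* of $i$ is $r_i(\mu)=B_i(\mu)-u_i(\mu)$, and $i$ is *tempted* if it is positive. No player is tempted exactly when $\mu$ is a lottery over stage Nash equilibria (public monitoring) or a correlated equilibrium (private monitoring).

**Enforceability.** The central definition involves only the stage game.

**Definition 2.** An *$\eta$-flagging* of $\mu$ is a joint distribution of a profile with law $\mu$ and flags $Z_1,\dots,Z_n$ that are i.i.d. Bernoulli$(\eta)$. Write $\mu_i$ for the law of the profile given $Z_i=1$. We call $\mu$ *$(\eta,\gamma)$-enforceable* if some $\eta$-flagging satisfies
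$$B_i(\mu_i)\le u_i(\mu)-\gamma\qquad\text{for every tempted player } i.$$

The margin $\gamma$ may be negative. In that case we may assume that the inequality holds for all players, by giving untempted players fresh independent flags. Deleting flags independently leaves each $\mu_i$ unchanged, so the rate $\eta$ can always be lowered.

We will often use the following observation. Suppose the flags are independent, $Z_i$ has probability $p\ge\eta$, the others have probability $\eta$, and the profile is drawn from the flagging's conditional law given the flags. Then the profile has law
$$\lambda\mu_i+(1-\lambda)\mu,\qquad \lambda=\frac{p-\eta}{1-\eta}.\tag{1}$$

**Remark 2.** The rate interpolates between static equilibrium and individual rationality. By convexity, $B_i(\mu)\le B_i(\mu_i)+1-\eta$, so rates near one force small regrets. When $\eta\ll1/n$, a flagged player is almost always the only one and can be minmaxed. Every strictly individually rational distribution is then close to an enforceable one.

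## 3 Enforceability Characterizes Equilibrium Play

We first state the characterization and then prove it in quantitative form.

**Theorem 1.** *Fix $\epsilon,\theta$ and $K$. Consider any family of stage games, with any numbers of players, each with $\epsilon$-private, $\theta$-informative evidence and a target outcome $\mu$.*

*(a) Under private monitoring, suppose the regrets of tempted players are bounded away from zero across the family. The following are equivalent.*

- *There is one $\delta<1$ at which every target is the outcome of an exact stationary equilibrium, for some monitor.*
- *There are $\eta,\gamma>0$ such that every target is $(\eta,\gamma)$-enforceable.*

*(b) Under either public or private monitoring, the following are equivalent.*

- *For each $\xi>0$ there is one $\delta<1$ at which every target is the outcome of a $\xi$-equilibrium (for some monitor, in the private case).*
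- *For each $\xi>0$ there is an $\eta>0$ such that every target is $(\eta,-\xi)$-enforceable.*

### 3.1 Necessity

Consider a player who myopically best responds in every period. In equilibrium she cannot gain. But the evidence she generates could also have arisen by chance, and a suitable coin selects a chance event on which the evidence has exactly that distribution. Because the noise is independent, we can toss these coins for all players on one probability space, and they turn out to be independent.

**Theorem 2.** *Let the evidence be $\epsilon$-private, and let $\mu$ be the outcome of a $\xi$-equilibrium under public or private monitoring. Fix $\beta\in(0,1/3]$ and put*
$$\eta=\beta^{\,\epsilon^2H+3\epsilon\sqrt H}.$$
*Then $\mu$ has an $\eta$-flagging with*
$$B_i(\mu_i)\le u_i(\mu)+\xi+2\beta\quad\text{for all } i.$$
*If the equilibrium is exact and stationary, then $\mu$ has an $\eta$-flagging with*
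$$B_i(\mu_i)\le u_i(\mu)-r_i(\mu)/H+2\beta\quad\text{for all } i.$$

*Proof.* **The deviations.** Under private monitoring, let player $i$ run her equilibrium strategy internally, feeding it her signals and its own past proposals. When it proposes $a_i^t$, she plays $f_i^t(a_i^t)$. Let $\nu_i^t$ be the resulting law of her proposal together with the others' actions. It depends only on $f_i^0,\dots,f_i^{t-1}$, so we can recursively choose $f_i^t$ to attain $B_i(\nu_i^t)$.

Under public monitoring, let her play a pure best response $b_i^t$ to $\alpha^t_{-i}$. Let $\nu_i^t$ be the resulting law of $\alpha^t$, where $\alpha^t$ is still computed from the equilibrium strategies.

In both cases she earns $B_i(\nu_i^t)$ in period $t$. Let $\tau$ be an independent random time with $\Pr[\tau=t]=(1-\delta)\delta^t$. The equilibrium condition gives
$$\mathbb E\,B_i(\nu_i^\tau)\le u_i(\mu)+\xi.\tag{2}$$

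Let $P$ be the equilibrium law of the process, and $Q_i$ its law under this deviation. In the private case the process consists of the monitor's states, the signals, the proposals and the evidence. In the public case it is the public history. The two laws differ only in how $x_i^t$ is drawn, with likelihood ratio
$$\ell_i^t=\frac{q_i(x_i^t\mid f_i^t(a_i^t))}{q_i(x_i^t\mid a_i^t)}\qquad\text{or}\qquad \ell_i^t=\frac{q_i(x_i^t\mid b_i^t)}{q_i(x_i^t\mid\alpha_i^t)},$$
respectively. Thus $Q_i$ has density $L_i^t=\prod_{s<t}\ell_i^s$ on the history up to and including the period-$t$ profile. Given that history, under $P$, the variables $\ell_1^t,\dots,\ell_n^t$ are independent, have mean one, and lie in $[e^{-\epsilon},e^{\epsilon}]$.

**The flags.** Let $\tilde L_i$ be $L_i$ frozen at the first time it exceeds $e^{-\epsilon}/\eta$. Then $\tilde L_i^t\le1/\eta$ for all $t$. By conditional independence, $\prod_{i\in S}\tilde L_i^t$ is a $P$-martingale with mean one for every set $S$ of players.

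Draw a history from $P$ and take the profile of period $\tau$, which has law $\mu$. Given the history and $\tau$, raise the flags independently with probabilities $\eta\tilde L_i^\tau$. Then
$$\Pr[Z_i=1\text{ for all }i\in S]=\eta^{|S|}\,\mathbb E\prod_{i\in S}\tilde L_i^\tau=\eta^{|S|}.$$
So the flags are i.i.d. Bernoulli$(\eta)$. Moreover, $\mu_i$ is the law of the period-$\tau$ profile reweighted by $\tilde L_i^\tau$.

**The cost of freezing.** Reweighting by $L_i^\tau$ instead would give $\mathbb E\nu_i^\tau$. The total variation distance between these two laws is at most $\mathbb E_P\big[L_i^\tau\,\mathbf 1[L_i^\tau\ne\tilde L_i^\tau]\big]$, which is at most
$$Q_i\Big[\max_{s\le\tau}\log L_i^s>\log(1/\eta)-\epsilon\Big].\tag{3}$$

Under $Q_i$, the variable $1/\ell_i^t$ has conditional mean one. Since $\log\ell_i^t\in[-\epsilon,\epsilon]$, Hoeffding's lemma shows that $\log \ell_i^t$ has conditional mean at most $\epsilon^2/2$. Put $T_0=H\log(1/\beta)$, so that $\Pr[\tau>T_0]\le\beta$. By the maximal Azuma–Hoeffding inequality, with $Q_i$-probability at least $1-\beta$,
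$$\max_{s\le T_0}\log L_i^s\le\frac{\epsilon^2T_0}2+\epsilon\sqrt{2T_0\log\tfrac1\beta}=\Big(\frac{\epsilon^2H}2+\epsilon\sqrt{2H}\Big)\log\tfrac1\beta\le\log\tfrac1\eta-\epsilon .$$
Hence (3) is at most $2\beta$. Convexity and (2) now give $B_i(\mu_i)\le u_i(\mu)+\xi+2\beta$.

**The stationary case.** Here $\nu_i^0=\mu$, so $B_i(\nu_i^0)=u_i(\mu)+r_i(\mu)$. Removing period $0$ from (2), with $\xi=0$, leaves
$$\mathbb E\,B_i(\nu_i^{\tau+1})\le u_i(\mu)-\frac{1-\delta}{\delta}\,r_i(\mu)\le u_i(\mu)-\frac{r_i(\mu)}H .$$
Repeat the construction with $\tau+1$ in place of $\tau$. The profile still has law $\mu$, by stationarity. Also $L_i^{\tau+1}\neq\tilde L_i^{\tau+1}$ only if freezing occurred by time $\tau$, so (3) still bounds the error. ∎

If $\epsilon^2H\to0$, we can let $\beta\to0$ slowly enough that $\eta\to1$. Remark 2 then shows that all equilibrium regrets vanish. For independent noise and discounted average play, this recovers the conclusion of Pai, Roth and Ullman (2014), at the scaling found by Sugaya and Wolitzky (2023).

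### 3.2 Public Monitoring

For approximate equilibria, the converse follows from a review scheme. Players who fail a review are flagged for some time, and further players are flagged at random to bring the rate up to $\eta$. Failed reviews are much rarer than random flags, so the other players' records say almost nothing about how a given player will be treated.

**Theorem 3.** *Let the evidence be $\theta$-informative and monitoring be public. Suppose $\mu$ is $(\eta,-\xi)$-enforceable, with $\eta\le1/2$ and $\xi\in(0,1]$. Then $\mu$ is the outcome of a stationary $5\xi$-equilibrium whenever*
$$H\ge\frac{CK^2}{\xi^3\theta^2}\log\frac1{\eta\xi}.$$

The appendix gives the proof. For trembles, with $K$ and the error fixed and $\theta^2H$ large, Theorems 2 and 3 match: both say that $\log(1/\eta)$ is proportional to $\theta^2H$, with constants that do not depend on the game.

### 3.3 Private Monitoring

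Exact equilibrium raises two further problems. First, even a single deviation must be deterred. Second, in a large population some players will see histories suggesting that their own punishment has become ineffective. Their deviations could then unravel the incentives of others.

We remove the second problem by making the equilibrium path exactly i.i.d. across blocks. For the first, we add a mild sanction that responds linearly to the evidence. Its strength is measured as follows.

**Definition 3.** The outcome $\mu$ has *leverage* $\kappa\in(0,1]$ if it has a $\frac12$-flagging whose conditional laws $\mu_i'$ satisfy $u_i(\mu_i')\le u_i(\mu)-\kappa$ for every tempted $i$.

This is not an additional assumption: an $(\eta,\gamma)$-enforceable outcome with $\eta\le 1/2$ and $\gamma>0$ has leverage $\eta\gamma$. To see this, add independent extra flags, which do not affect the profile, until the rate is $1/2$. A player flagged in the new sense was originally flagged with probability $2\eta$. Now apply (1), with $\lambda=\eta/(1-\eta)\ge\eta$. We keep $\kappa$ as a separate parameter because it is often much larger than $\eta\gamma$.

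**Theorem 4.** *Let the evidence be $\theta$-informative, and let $\eta\le1/2$ and $\gamma,\xi\in(0,1]$.*

*(a) If $\mu$ is $(\eta,\gamma)$-enforceable and has leverage $\kappa$, then for some monitor it is the outcome of an exact stationary equilibrium whenever*
$$H\ge\frac{C}{\gamma^4\kappa^2\theta^2}\log\frac1{\eta\gamma}.$$

*(b) If $\mu$ is $(\eta,-\xi)$-enforceable, then for some monitor it is the outcome of a stationary $2\xi$-equilibrium whenever $H\ge C\xi^{-4}\theta^{-2}\log\frac1{\eta\xi}$.*

*Proof.* We begin with (a). Set
$$M=\Big\lceil\frac8\gamma\Big\rceil,\quad \Lambda=\log\frac{16}{\eta\gamma},\quad T=\Big\lceil\frac{10^4M^3\Lambda}{\theta^2\kappa^2}\Big\rceil,\quad N=MT,\quad D=\frac{\kappa T}{16}.$$
For $C$ large enough, the hypothesis gives $H\ge2(M+1)T$. Therefore
$$\frac{\theta D}{3M}\ge2\sqrt{N\Lambda},\qquad \delta^{(M+1)T}\ge\frac12.\tag{4}$$

Divide time into blocks $k=0,1,\dots$ of $T$ periods. In block $k$ the monitor selects a profile $a^k$ and tells each player only her own component. The equilibrium strategy is to obey throughout the block.

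**Filing the evidence.** In each period of block $k$, for each tempted player $i$, the monitor draws a sign in $\{-1,1\}$ with mean $(\theta-\phi_{i,a_i^k}(x_i))/2$. Given her action, this sign has mean $e=0$ if she obeyed and $e=\theta/2$ if she did not. For an untempted player it draws a fair sign, and we put $e=0$.

The monitor places this sign in a uniformly random coordinate of a vector $\chi\in\{-1,1\}^M$ and fills the other coordinates with independent fair signs. Given the action, $\chi$ has probability
$$2^{-M}\Big(1+\frac eM\sum_{m=1}^M\chi_m\Big).\tag{5}$$
The coordinate $\chi_m$ goes into player $i$'s *file* for block $k+m$. Each file thus has $N$ signs, one from each period of the preceding $M$ blocks. Early files are padded with fair signs.

**Choosing the profile.** Let $S_i$ be the sum of $i$'s file for the current block. The monitor uses one of two modes, with fresh independent randomness.

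- *Strict mode, with probability $1-1/M$.* Flag $i$ if $S_i$ exceeds a threshold, randomizing at the threshold so that a file of fair signs is flagged with probability exactly $\eta$. Draw $a^k$ given the flags from the $\eta$-flagging of Definition 2.
- *Mild mode, with probability $1/M$.* Flag $i$ with probability $g(S_i)$, where $g(S)$ is $\frac12+\frac{S}{10\sqrt N}$ truncated to $[0,1]$. A file of fair signs is flagged with probability $1/2$. Draw $a^k$ given the flags from the $\frac12$-flagging of Definition 3.

Fix a player $i$ and a strategy for her, and let the others obey. It is enough to consider pure strategies. Let $X_k$ be the number of periods of block $k$ in which she disobeys, with $X_k=0$ for $k<0$, and put $D_k=X_{k-M}+\dots+X_{k-1}$. Let $\mathcal G_k$ be generated by the profiles recommended before block $k$ and by all signs filed before block $k$, *except* those in the files for block $k$. It determines everything she knows before her recommendation for block $k$, and in particular it determines $D_k$.

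**Step 1: the files given $\mathcal G_k$.** The files for block $k$ influence nothing before block $k$. So in the joint probability of all earlier recommendations and filed signs, each of their signs appears only in its own factor (5), whose parameter $e$ is $\mathcal G_k$-measurable. Given $\mathcal G_k$, these signs are therefore independent, and the coordinate $\chi_m$ has mean
$$\frac{e/M}{1+(e/M)\sum_{m'\ne m}\chi_{m'}}.$$
This is $0$ when $e=0$, and at least $\theta/(3M)$ when $e=\theta/2$.

Consequently, if everyone obeys, or if $i$ is untempted, then $a^k$ has law $\mu$ given $\mathcal G_k$. So obedient play is stationary with outcome $\mu$, and an untempted player can earn at most $B_i(\mu)=u_i(\mu)$.

From now on $i$ is tempted. Her signs have nonnegative means that sum to at least $\theta D_k/(3M)$, and all other files are fair. Both flagging rules are monotone. By (1), the law of $a^k$ given $\mathcal G_k$ is
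$$\pi_k=\Big(1-\frac1M\Big)\big(\lambda_k\mu_i+(1-\lambda_k)\mu\big)+\frac1M\big(\lambda_k'\mu_i'+(1-\lambda_k')\mu\big)$$
for some $\lambda_k,\lambda_k'\in[0,1]$. Call block $k$ *hot* if $D_k\ge D$, and *cold* otherwise.

**Step 2: hot blocks.** By Hoeffding's inequality, the strict threshold is at most $\sqrt{2N\log(1/\eta)}$. In a hot block, (4) gives
$$\mathbb E[S_i\mid\mathcal G_k]\ge2\sqrt{N\Lambda}\ge\sqrt{2N\log(1/\eta)}+\sqrt{2N\log(16/\gamma)}.$$
By Hoeffding's inequality again, she escapes the strict flag with probability at most $\gamma/16$. So $\lambda_k\ge1-\gamma/8$, and $\pi_k$ puts weight at least $1-\gamma/4$ on $\mu_i$.

Given $\mathcal G_k$, her action in each period of the block is a function of $a_i^k$. Her expected gain over $u_i(\mu)$ in that period is therefore at most
$$B_i(\pi_k)-u_i(\mu)\le-\gamma\Big(1-\frac\gamma4\Big)+\frac\gamma4\le-\frac\gamma2\le-\frac4M.\tag{6}$$

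**Step 3: cold blocks.** Consider $N$ independent signs with means $m_1,\dots,m_N\ge0$ and sum $S$, and let $F(m)=\mathbb E\,g(S)$. This function is nondecreasing in each mean, and $F(0)=1/2$.

Suppose $\sum_t m_t\le\sqrt N$, and let $S_{-t}$ omit the $t$-th sign. By Chebyshev's inequality, $|S_{-t}|\le4\sqrt N$ with probability at least $8/9$. On this event $g$ is linear on $[S_{-t}-1,S_{-t}+1]$. Hence
$$\frac{\partial F}{\partial m_t}=\frac12\,\mathbb E\big[g(S_{-t}+1)-g(S_{-t}-1)\big]\ge\frac1{16\sqrt N}.$$
Integrating, and using monotonicity for larger means, we get $2F(m)-1\ge\frac18\min\{1,\sum_tm_t/\sqrt N\}$ for all $m\ge0$.

By (4), the means in her file sum to at least $\sqrt N D_k/D$. In a cold block it follows that $\lambda_k'\ge D_k/(8D)=2D_k/(\kappa T)$. Since also $u_i(\mu_i)\le u_i(\mu)$,
$$u_i(\pi_k)-u_i(\mu)\le-\frac{\kappa\lambda'_k}{M}\le-\frac{2D_k}{MT}.\tag{7}$$
Her payoff in a period exceeds the obedient payoff by at most one, and only if she disobeys.

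**Step 4: adding up.** Let $w_k=\delta^{kT}$. By (6) and (7), her total discounted gain, before normalization, is at most
$$\mathbb E\Big[\sum_{k\text{ cold}}w_kX_k-\sum_{j\text{ cold}}w_{j+1}\frac{2D_j}M-\sum_{j\text{ hot}}w_{j+1}\frac{4T}M\Big].\tag{8}$$
Let $Y_j$ be the sum of $X_k$ over the *cold* blocks $k\in\{j-M,\dots,j-1\}$. Each cold block is counted in exactly $M$ of these sums, and $w_k\le2w_{j+1}$ for each of them, by (4). Thus
$$\sum_{k\text{ cold}}w_kX_k\le\sum_jw_{j+1}\frac{2Y_j}M.\tag{9}$$

Clearly $Y_j\le D_j$. We also have $Y_j\le2T$. Indeed, let $k$ be the last cold block counted in $Y_j$. It contributes at most $T$. All the others lie among the $M$ blocks preceding $k$, so they contribute at most $D_k<D\le T$.

Apply $Y_j\le D_j$ to cold $j$ and $Y_j\le 2T$ to hot $j$. Then (9) shows that (8) is at most zero. This proves (a).

For (b), use the same construction with the parameters computed from $\gamma=\xi$ and $\kappa=1$, and always use the strict mode. The gain in a period of a hot block is at most $\lambda_k\xi+1-\lambda_k\le9\xi/8$. The gain in a period of a cold block is at most $\xi$ plus the probability of disobedience. By (9) and $Y_j\le2T$, disobedience in cold blocks contributes at most $4/M\le\xi/2$ after normalization. The total is less than $2\xi$. ∎

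**Remark 3.** The exact equilibrium uses no off-path threats. Every finite sequence of recommendations that can follow a deviation also has positive probability when everyone obeys.

*Proof of Theorem 1.* For necessity in (a), let $r\in(0,1]$ bound the positive regrets from below, and apply the stationary part of Theorem 2 with $\beta=r/(4H)$. This gives the margin $\gamma=r/(2H)$. Sufficiency is Theorem 4(a) with $\kappa=\eta\gamma$.

For necessity in (b), take $\xi\le1$ and apply Theorem 2 to $\xi/2$-equilibria with $\beta=\xi/4$. Sufficiency follows from Theorems 3 and 4(b). None of the bounds involves $n$ or the payoff functions. ∎

## 4 Examples of Enforceability in Large Games

We now use the characterization to solve several classes of games. Each argument concerns only the stage game. Throughout, $K$ is fixed and the evidence is $\epsilon$-private and $\theta$-informative.

### 4.1 Games with Simple Externalities

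For a bounded set $V\subset\mathbb R^n$, let $\mathrm{Rad}(V)=\mathbb E\sup_{v\in V}\sum_is_iv_i$, where the $s_i$ are independent fair signs. We use the following standard facts (see Mohri, Rostamizadeh and Talwalkar, 2018).

- Taking the convex hull, or deleting coordinates, does not increase $\mathrm{Rad}$.
- The set of coordinatewise maxima of vectors from $V_1,\dots,V_K$ has $\mathrm{Rad}$ at most $\sum_m\mathrm{Rad}(V_m)$.
- A finite $V\subset[0,1]^n$ has $\mathrm{Rad}(V)\le\sqrt{2n\log|V|}$.

**Definition 4.** The *complexity* of a stage game is
$$R=\frac1n\max_{b\in A}\ \mathrm{Rad}\big\{(u_i(b_i,a_{-i}))_{i\le n}:a\in A\big\}.$$

It measures how well the population can favor a random half of its members over the other half.

**Theorem 5.** *Let $\mu,\xi,\beta,\eta$ be as in Theorem 2. Under public monitoring,*
$$\frac1n\sum_ir_i(\mu)\le\xi+2\beta+\frac{KR}\eta .$$
*Under private monitoring,*
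$$\frac1n\sum_i\Big(\max_b\mathbb E_\mu u_i(b,a_{-i})-u_i(\mu)\Big)^+\le\xi+2\beta+\frac R\eta .$$

*Proof.* Let $v\in V$ be any random vector jointly distributed with the flags, and let $Z'$ be an independent copy of $Z$. By Jensen's inequality,
$$\sum_i\big(\mathbb Ev_i-\mathbb E[v_i\mid Z_i=1]\big)=\frac1\eta\mathbb E\sum_i(\eta-Z_i)v_i\le\frac1\eta\mathbb E\sup_{v\in V}\sum_i(Z_i'-Z_i)v_i\le\frac{\mathrm{Rad}(V)}\eta .$$
The last step holds because the $Z_i'-Z_i$ are independent and symmetric, with values in $\{0,\pm1\}$.

In the public case, take $v_i=\max_bu_i(b,\alpha_{-i})$. The facts above give $\mathrm{Rad}(V)\le nKR$. In the private case, take $v_i=u_i(b_i,a_{-i})$, where $b_i$ is $i$'s best constant action against $\mu$, and keep only the players whose term in the theorem is positive. Then $\mathrm{Rad}(V)\le nR$. In both cases $\mathbb E[v_i\mid Z_i=1]\le B_i(\mu_i)\le u_i(\mu)+\xi+2\beta$, and the claims follow. ∎

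This anti-folk theorem needs no decline in the precision of monitoring. In one broad class its hypothesis is also necessary. Call a game *separable* if $u_i(a)=g_i(a_{-i})+c_i(a_i)$, with both terms in $[0,1/2]$. Its complexity depends only on the externalities $g$.

**Theorem 6.** *Fix $\epsilon$, $\theta$ and a sequence of externalities $g$. The following are equivalent.*

1. *$R\to0$ along the sequence.*
2. *For every fixed $\delta$, and every choice of own-action payoffs $c$, monitors and exact equilibria, the average regret tends to zero.*

*Proof.* In a separable game the best deviation is a constant action. So 1 implies 2 by Theorem 5, since $\beta$ is arbitrary.

Conversely, suppose $R\ge\rho>0$ along a subsequence. Draw flags at rate $1/2$, choose $a$ to maximize $\sum_i(1-2Z_i)g_i(a_{-i})$, and let $\mu$ be its law. The numbers
$$\Delta_i=\mathbb Eg_i-\mathbb E[g_i\mid Z_i=1]=\mathbb E[(1-2Z_i)g_i]$$
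are at most one and have average $R$. So at least $\rho n/2$ players have $\Delta_i\ge\rho/2$.

For each such player, let $c_i$ be $0$ on her most likely action and $\rho/4$ on the others. Her regret is at least $\rho/(4K)$, and $B_i(\mu_i)\le u_i(\mu)-\rho/4$. For every other player let $c_i=0$, so that she is not tempted. Then $\mu$ is $(1/2,\rho/4)$-enforceable. By Theorem 4 it is an exact equilibrium outcome at a fixed $\delta$, with average regret at least $\rho^2/(8K)$. ∎

**Remark 4.** Small individual influence does not imply small complexity. Let actions be binary, $n\ge10$ and $m=\lfloor n/10\rfloor$. By the Gilbert–Varshamov bound there are profiles $w^S$, one for each $S\subseteq\{1,\dots,m\}$, at pairwise Hamming distance at least $n/4$. Put $g_i=0$ for $i>m$, and for $i\le m$ put
$$g_i(a_{-i})=\min\Big\{\frac12,\ \frac4n\min_{S\ni i}\mathrm{dist}(a_{-i},w^S_{-i})\Big\}.$$
No player can move another's payoff by more than $4/n$. Yet at $w^S$ the value of $g_i$, for $i\le m$, is $0$ if $i\in S$ and $1/2$ otherwise. Hence $R\ge m/(4n)$.

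### 4.2 Large Anonymous Games

Suppose the players share an action set, and $u_i$ depends only on $a_i$ and the empirical distribution of actions. Suppose also that it is $L$-Lipschitz in that distribution, in total variation. There are at most $(n+1)^K$ empirical distributions, so
$$R\le\frac Ln+\sqrt{\frac{2K\log(n+1)}n}.$$

If $\epsilon^2H=o(\log n)$, we can let $\beta\to0$ slowly enough that $\eta=n^{-o(1)}$. Theorem 5 then says that, on average over players, public monitoring yields approximate stage Nash play. It also says that private monitoring yields approximate *coarse* correlated equilibrium, meaning that no constant action is profitable (Moulin and Vial, 1978).

Every coarse correlated equilibrium $\mu^*$ is attained in the limit. Draw a profile from $\mu^*$, draw independent flags, and replace the action of each flagged player by a fixed default action. Call the resulting law $\mu$. Payoffs change by at most $(L+1)\eta$. A flagged player's recommendation tells her nothing, so
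$$B_i(\mu_i)\le\max_b\mathbb E_{\mu^*}u_i(b,a_{-i})+L\eta\le u_i(\mu)+(2L+1)\eta .$$
By Theorem 4, $\mu$ is an approximate equilibrium outcome at a discount factor independent of $n$. If every constant action loses at least a fixed amount under $\mu^*$, the equilibrium can be taken exact once $\eta$ is small.

Thus a large anonymous society with individual records has one effective sanction: it can exclude a player from its information.

### 4.3 Public Goods on Networks

Place the players on any $d$-regular graph. Each either works ($a_i=1$) or shirks ($a_i=0$), and
$$u_i(a)=\frac bd\sum_{j\sim i}a_j+c\,(1-a_i),\qquad 0<c<b,\quad b+c\le1 .$$

**Theorem 7.** *Fix $b,c$ and $p\in(0,1)$, and let the evidence be trembles with parameter $\theta\le1/2$. For large $d$, the least horizon at which some monitor and some exact equilibrium yield average effort at least $p$ is $\Theta(\theta^{-2}\log d)$. The constants do not depend on $n$, $\theta$ or the graph.*

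*Proof.* For the lower bound, Theorem 2 gives
$$c\,\mathbb Ea_i\le2\beta+\frac bd\sum_{j\sim i}\big(\mathbb Ea_j-\mathbb E[a_j\mid Z_i=1]\big).$$
For each $j$, the Cauchy–Schwarz inequality gives
$$\sum_{i\sim j}\big(\mathbb Ea_j-\mathbb E[a_j\mid Z_i=1]\big)=\frac1\eta\,\mathbb E\Big[a_j\sum_{i\sim j}(\eta-Z_i)\Big]\le\sqrt{d/\eta}.$$
Averaging over players, $cp\le2\beta+b/\sqrt{\eta d}$. With $\beta=cp/4$ this forces $\eta=O(1/d)$, so $\epsilon^2H=\Omega(\log d)$. By Remark 1 we may take $\epsilon=4\theta$.

For the upper bound, let $\zeta=\min\{1/4,(1-p)/2\}$. Draw flags $Z$ at rate $\eta=\zeta/d$, and independent flags $Z'$ at rate $1/2$. Player $j$ shirks if some neighbor $i$ has $Z_i=1$. Otherwise she works, except that if $Z_j'=0$ she shirks with probability $\zeta$.

Each player works with probability $p'=(1-\eta)^d(1-\zeta/2)\ge 1-2\zeta\ge p$, and earns $c+(b-c)p'$. Given $Z_i=1$ all of $i$'s neighbors shirk, so $B_i(\mu_i)=c$. The outcome is therefore $(\eta,(b-c)p)$-enforceable.

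The flag $Z_i'$ affects only $i$'s own action. Conditioning on $Z_i'=1$ raises her effort by $(1-\eta)^d\zeta/2\ge\zeta/4$, so the outcome has leverage $c\zeta/4$. Theorem 4(a) now gives an exact equilibrium at a horizon $O(\theta^{-2}\log d)$. ∎

### 4.4 Graphical Games

Finally, let each $u_i$ be an arbitrary function of the actions of $i$ and her neighbors in a graph of maximum degree $d$. Let $\underline v_i$ be her minmax payoff when her opponents may correlate.

**Theorem 8.** *Suppose $\mu^*\in\Delta A$ satisfies $u_i(\mu^*)\ge\underline v_i+2\gamma$ for all $i$, and let $0<\zeta\le\gamma/2$. There is a $\bar\delta<1$, depending only on $d,\gamma,\zeta$ and $\theta$, such that for every $\delta\ge\bar\delta$, some monitor and exact equilibrium give each player a payoff within $\zeta$ of $u_i(\mu^*)$.*

*Proof.* Draw a profile from $\mu^*$ and independent flags at rate $\eta=\zeta/(d^2+1)$. For each flagged player, overwrite her neighbors' actions with an independent draw from her minmax distribution. Resolve conflicts in favor of the flagged player with the smaller index. Call the resulting law $\mu$.

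Player $i$'s payoff is affected only if someone within distance two of her is flagged, which has probability at most $\zeta$. Given $Z_i=1$, with probability at least $1-\zeta$ nobody else within that distance is flagged. She then faces her minmax distribution, independently of her recommendation. Hence $B_i(\mu_i)\le\underline v_i+\zeta\le u_i(\mu)-\gamma$, and Theorem 4(a) applies. ∎

## 5 Conclusions and Open Questions

With independent noise, a large population can sustain an outcome when it can punish a small random fraction of its members simultaneously, and essentially only then. Patience and monitoring precision together determine how small that fraction may be. This identifies a second cause of anti-folk theorems. Differential privacy describes societies that cannot detect deviators. Low complexity describes societies that can detect them but cannot direct sanctions at many of them at once.

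Several questions remain. Under public monitoring our converse gives approximate equilibria, and we do not know which further conditions on payoffs would give exact perfect public equilibria at a discount factor independent of $n$. We have not shown that the dependence of Theorem 4 on the margin and the leverage is optimal. Finally, Theorem 2 applies when only an aggregate of the evidence is available, but our constructions use individual evidence. A characterization for a prescribed aggregate signal would have to combine enforceability with the joint punishment of indistinguishable deviators studied by Renault and Tomala (2004).

## Appendix

*Proof of Theorem 3.* Take an $\eta$-flagging with $B_i(\mu_i)\le u_i(\mu)+\xi$ for all $i$. Set
$$M=\lceil2/\xi\rceil,\qquad \beta=\eta\xi^2/M,\qquad T=\big\lceil4K^2\xi^{-2}\theta^{-2}\log(1/\beta)\big\rceil .$$
For $C$ large enough we have $H\ge2MT$, so $\delta^{MT}\ge1/2$.

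Divide time into blocks of $T$ periods. In each block a public mixed profile $\alpha$ is prescribed, and players draw from it independently in every period. Let $\omega_t$ be the discount weights within a block, normalized to sum to one. Each is at most $2/T$, so $\sum_t\omega_t^2\le2/T$.

**Alarms.** The statistic
$$\psi_j(x)=\frac1\theta\sum_b\phi_{j,b}(x)\,u_j(b,\alpha_{-j})$$
is bounded in absolute value by $K/\theta$, and has mean $u_j(a_j,\alpha_{-j})$ when $j$ plays $a_j$. Put
$$U_j=\sum_t\omega_tu_j(a_j^t,\alpha_{-j}),\qquad \hat U_j=\sum_t\omega_t\psi_j(x_j^t).$$
Whatever $j$ does, the Azuma–Hoeffding inequality bounds the conditional probability of each of the events $\hat U_j>U_j+\xi$ and $\hat U_j<U_j-\xi$ by $\exp(-\xi^2\theta^2T/(4K^2))\le\beta$. If she obeys, the same bound applies to the event $\hat U_j>u_j(\alpha)+\xi$.

An *alarm* sounds for $j$ if $\hat U_j>u_j(\alpha)+\xi$. Otherwise the public device sounds it anyway, with the probability that makes her alarm probability under obedience exactly $\beta$, given $\alpha$. The alarms of obedient players are then i.i.d. across players and blocks, regardless of how a deviator behaves. The device also supplies such alarms for $M$ fictitious blocks before period $0$.

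**Flags.** At the start of a block, let $W_j=1$ if $j$ had an alarm in one of the last $M$ blocks, and $W_j=0$ otherwise. Under obedience, $W_j=1$ has probability $w\le M\beta=\eta\xi^2$. Flag $j$ if $W_j=1$, and otherwise flag her independently with probability $(\eta-w)/(1-w)$. Draw $\alpha$ from the flagging, given these flags. Obedient play is stationary with outcome $\mu$.

**The others' records.** Let $i$ use any strategy while the others obey. In a given block the pairs $(W_j,Z_j)$, $j\ne i$, are i.i.d., with correlation
$$\varrho=\sqrt{\frac{w(1-\eta)}{\eta(1-w)}}\le\xi .$$
For any function $F$ with values in $[0,1]$,
$$\mathbb E\,\big|\,\mathbb E[F(Z_{-i})\mid W_{-i}]-\mathbb EF\,\big|\le\xi/2.\tag{10}$$
This is an instance of Witsenhausen's (1975) tensorization. To verify it, expand $F$ in the orthonormal basis of products of standardized flags. Conditioning on $W_{-i}$ maps a product of $m$ of them to $\varrho^m$ times the corresponding product of standardized $W_j$. So the conditional mean has variance at most $\varrho^2\,\mathrm{Var}F\le\xi^2/4$.

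We apply (10) to
$$F_1(z)=\mathbb E\big[\max_bu_i(b,\alpha_{-i})\mid Z_i=1,\,Z_{-i}=z\big],\qquad F_0(z)=\mathbb E\big[u_i(\alpha)\mid Z_{-i}=z\big],$$
both computed under the flagging. Their means are $B_i(\mu_i)\le u_i(\mu)+\xi$ and $u_i(\mu)$.

**The deviator's payoff.** Her expected payoff in a block is $\mathbb EU_i$. Condition on the history before the block's flags are drawn.

If $W_i=1$, she is flagged, and her expected payoff is at most $\mathbb E[F_1\mid W_{-i}]$.

If $W_i=0$, her flag probability is within $w$ of $\eta$, so the expectation of $u_i(\alpha)$ is at most $\mathbb E[F_0\mid W_{-i}]+w$. Moreover, $U_i\le u_i(\alpha)+2\xi$ unless her alarm sounds or $\hat U_i<U_i-\xi$, and the latter event has probability at most $\beta$.

Combining the two cases with (10), and using $w+\beta\le\xi$,
$$\mathbb EU_i\le u_i(\mu)+4\xi+\Pr[\,W_i=0\text{ and her alarm sounds}\,].$$

Blocks in which the last event occurs are at least $M+1$ apart. Writing $\Delta=\delta^T$, their total normalized discount weight is at most
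$$\frac{1-\Delta}{1-\Delta^{M+1}}=\frac1{1+\Delta+\dots+\Delta^M}\le\frac2{M+1}\le\xi .$$
Her discounted payoff is therefore at most $u_i(\mu)+5\xi$. ∎
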